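\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Every heterogeneous nonnegative periodic weight makes the Moore--Nehari equation chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the nonnegative periodic weights for which the Moore--Nehari equation
$$
-u''=a(t)u^{2n+1},\qquad n\geq 1,
$$
has complex dynamics. Unless $a(t)$ is constant, the Poincar\'e map has a horseshoe in every neighborhood of the origin. The weight is only required to be locally integrable, and no condition of size, degeneracy or genericity is imposed. Thus, in this family, zero entropy, analytic integrability and autonomy are equivalent.
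\\[6pt]
{\it 2020 Mathematics Subject Classification:} 34C28, 34C25, 37E40, 37J30.
\\[6pt]
{\it Keywords and Phrases.} Moore--Nehari equation, nonnegative weights, nodal solutions, Poincar\'e maps, splitting of separatrices, rigidity.
\end{abstract}

\section{Introduction}

In this paper we determine the weights that produce chaotic solutions in the equation
\begin{equation}\label{1.1}
-u''=a(t)u^{2n+1},
\end{equation}
where:
\begin{itemize}
\item $n\geq 1$ is an integer;
\item $a:\R\to[0,+\infty)$ is $T$-periodic and locally integrable, with $\int_0^Ta>0$.
\end{itemize}
Solutions are understood in the Carath\'eodory sense. The Poincar\'e map $(u(0),u'(0))\mapsto(u(T),u'(T))$ is analytic and area preserving near the origin. When $a$ is constant, all its orbits lie on closed energy curves. Our aim is to show that no other weight has regular dynamics.

The study of \eqref{1.1} goes back to Moore and Nehari \cite{MN}, 1959, who found three positive solutions of a Dirichlet problem with a weight vanishing on a central interval. Nodal solutions for such weights were studied by Gritsans and Sadyrbaev \cite{GS} and Kajikiya \cite{Ka}, and positive solutions by Cubillos, L\'opez-G\'omez and Tellini \cite{CLT}. Our starting point is the paper of L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LMZ}. For a class of planar systems containing \eqref{1.1}, they constructed families of nodal solutions coded by a Markov diagram, and noted that their method also applies to the periodic problem. Their weights are step functions with intervals of degeneracy, subject to twist conditions and to restrictions on the lengths of these intervals. For weights that change sign, chaotic solutions were obtained by Terracini and Verzini \cite{TV} and Papini and Zanolin \cite{PZ}. In all these works the weight is far from a positive constant. They leave open whether heterogeneity alone is enough.

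For a smooth positive weight the usual mechanisms are missing. The origin is stable and surrounded by invariant curves (Liu \cite{Liu}), and the equation comes with no saddle. The theorems of Zehnder \cite{Ze} and Genecand \cite{Gen} give homoclinic points near an elliptic point of a generic map, but say nothing about a given equation. Results for given Hamiltonian equations usually rest on the nonvanishing of a Melnikov function or a Stokes constant (see \cite{GL,BSM}), or on computer assistance (see \cite{CLP}). The theorem of Ushiki \cite{Us} excludes saddle connections for entire diffeomorphisms of $\C^2$, but it does not apply, because complex solutions of \eqref{1.1} blow up. The question is akin to Birkhoff's conjecture on convex billiards, where the rigidity theorems of Bialy \cite{Bi}, Kaloshin and Sorrentino \cite{KS}, and Bialy and Mironov \cite{BM} assume some form of integrability, rather than the absence of chaos.

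Our main result answers the question. By a \emph{horseshoe} we mean a compact hyperbolic set on which an iterate of the map is conjugate to the full shift on two symbols.

\begin{theorem}\label{th1.1}
Suppose $a$ is not almost everywhere equal to a constant. Then, every neighborhood of the origin contains a horseshoe of the Poincar\'e map of \eqref{1.1}, together with its orbit. Consequently, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $a$ is constant almost everywhere.
\item[{\rm (b)}] In some neighborhood of the origin, every compact invariant set has zero topological entropy.
\item[{\rm (c)}] The Poincar\'e map has a nonconstant real analytic first integral in some disc centered at the origin.
\end{enumerate}
\end{theorem}

So, the rich dynamics found in \cite{LMZ} requires neither degeneracy nor jumps of the weight. In terms of nodal solutions, and of the parameter $\lambda$ of \cite{LMZ}, we obtain the following.

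\begin{corollary}\label{co1.1}
Suppose $a$ is not constant. Then:
\begin{enumerate}
\item[{\rm (i)}] For every $\e>0$ there are $\vartheta>0$ and infinitely many integers $N$ for which \eqref{1.1} has, at least, $e^{\vartheta N}$ hyperbolic $NT$-periodic solutions with $\|u\|_\infty<\e$, all with the same number of zeroes in $[0,NT)$.
\item[{\rm (ii)}] There is $\lambda_0>0$ such that the Poincar\'e map of $-u''=\lambda u+a(t)u^{2n+1}$ has a horseshoe whenever $|\lambda|<\lambda_0$.
\end{enumerate}
\end{corollary}

Part (ii) cannot hold for all $\lambda$, as shown in Remark \ref{re6.1}. We do not treat nonlinearities other than odd powers, and we give no lower bound for the entropy.

The proof involves two splittings of separatrices. The first one concerns two complex curves of solutions tending to the origin as $t\to\pm\infty$. We show that they coincide only if $a$ is constant. This is the only step where $a\geq0$ is needed, and it replaces the computation of a Stokes constant by a positivity argument. The first splitting opens real resonances near the origin. The second one concerns the separatrices of these resonances. If they coincided, a limiting entire map would contradict a variant of Ushiki's theorem. Complex flow boxes and limiting maps of this kind come from the work of Lazutkin and Gelfreich on the standard map \cite{Ge,GL}, and the last step adapts the argument of \cite{Us}. We prove the versions that we need.

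The plan of this paper is the following. Section 2 introduces complex coordinates near the origin. Section 3 proves the first splitting. Section 4 constructs the return map and finds its limit. Section 5 proves the second splitting. Finally, Section 6 completes the proofs of Theorem \ref{th1.1} and Corollary \ref{co1.1}.

\section{Some preliminaries near the origin}

Rescaling $t$ and $u$, we can assume that $T=1$ and $\int_0^1a=1$. Throughout this paper,
$$
p:=2n+1,\qquad k:=\frac{n+1}{n},\qquad \HH:=\{\s\in\C:\Im\s>0\}.
$$
Solutions of \eqref{1.1} may be complex valued, but $t$ is always real. A holomorphic map is called \emph{real} if it commutes with complex conjugation. Hats denote images under the map being considered.

\subsection{The averaged equation}

Let $b$ be the periodic primitive of $a-1$ with zero mean, and set $v:=u'+b(t)u^p$. Then, \eqref{1.1} becomes the Hamiltonian system
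\begin{equation}\label{2.1}
u'=v-bu^p,\qquad v'=-u^p+pbu^{p-1}(v-bu^p).
\end{equation}
Its time-one map $P$ is conjugate to the Poincar\'e map. It is holomorphic near the origin of $\C^2$, real and odd, and it preserves $du\wedge dv$. Let $P_0$ be the time-one map of the averaged system $u'=v$, $v'=-u^p$, and set $D_r(u,v):=(r^{-1/n}u,r^{-k}v)$. After the scaling $D_r$, the vector field \eqref{2.1} reads $r^{-1}X_0+r^{-2}b(t)X_1+O(r^{-3})$, where $X_0$ is the averaged field and $X_1$ is autonomous. As $b$ has zero mean,
\begin{equation}\label{2.2}
D_r^{-1}PD_r=D_r^{-1}P_0D_r+O(r^{-3})\quad\hbox{as } r\to+\infty,
\end{equation}
on bounded subsets of $\C^2$. At intermediate times the two flows differ by $O(r^{-2})$.

Let $c_*:=(\sqrt{n+1}/n)^{1/n}e^{i\pi/(2n)}$. Where $u\neq0$, the function $f:=(c_*/u)^n$ transforms \eqref{1.1} into the real equation
\begin{equation}\label{2.3}
ff''=k\,(f'^2-a(t)).
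\end{equation}
For the averaged system, the energy $e=\frac{v^2}{2}+\frac{u^{p+1}}{p+1}$ satisfies $f'^2=1+2n^2c_*^{-2}ef^{2k}$. Thus, for small $|e||\tau|^{2k}$ and $-\pi<\arg\tau<2\pi$, the averaged system has a solution
$$
u=c_*\tau^{-1/n}\bigl(1+O(e\tau^{2k})\bigr),
$$
holomorphic in the complex time $\tau$ and in the energy $e$. We denote by $\Xi(\tau,e)$ its state $(u,v)$, and use the same letter for its analytic continuation. The map $\Xi$ is a local chart in which $du\wedge dv=d\tau\wedge de$ and $P_0(\tau,e)=(\tau+1,e)$. Moreover, $\Xi(r\tau,r^{-2k}e)=D_r\Xi(\tau,e)$.

Let $S$ be the even real solution of $S''+S^p=0$ that is positive in $(-\frac12,\frac12)$ and vanishes at $\pm\frac12$, and let $e_*$ be its energy. The inverse of $S$ is a Schwarz--Christoffel integral. It maps the plane, slit along the rays $u^{p+1}\geq S(0)^{p+1}$, onto the regular polygon with $2n+2$ sides centered at $\frac12$ that has $[-iY,iY]$ as a side, where $Y:=\frac12\tan\frac{\pi}{2n+2}$. By reflection, $S$ is holomorphic near every point of the closed strip $|\Im \xi|\leq Y$ other than $j\pm iY$, $j\in\mathbb Z$. As $S>0$ on $(-iY,iY)$, the first component of $\Xi(\tau,e_*)$ is $S(\tau-iY)$. The real solutions with energy $e$ have consecutive zeroes at distance
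$$
\mc T(e):=(e_*/e)^{1/(2k)}.
$$
For large integers $m$ we define $e_m$ by $\mc T(e_m)=m$, and set
\begin{align*}
\mc U_m&:=\{|\Re\tau|<\tfrac34m,\ 0<\Im\tau<\tfrac32Ym,\ |\tau|>r_0,\ |e-e_m|<\delta|\tau|^{-2k}\},\\
\mc U_\infty&:=\{-\pi<\arg\tau<2\pi,\ |\tau|>r_0,\ |e|<\delta|\tau|^{-2k}\}.
\end{align*}

\begin{lemma}\label{le2.1}
There are $\delta>0$ and $r_0>0$ such that, on $\mc U_m$ and uniformly in $m\leq\infty$, the map $P$ is given in the chart $\Xi$ by
\begin{equation}\label{2.4}
\hat\tau=\tau+1+O(|\tau|^{-2}),\qquad \hat e=e+O(|\tau|^{-2k-3}).
\end{equation}
The remainders are holomorphic. A derivative in $\tau$ multiplies their bounds by $|\tau|^{-1}$, and a derivative in $e$ by $|\tau|^{2k}$. The same holds for $P^{-1}$, with $\tau-1$ instead of $\tau+1$.
\end{lemma}

\begin{proof}
Take $r=|\tau|$. By the preceding description of $\Xi$ and its homogeneity, for small $\delta$ the points $(\tau/r,r^{2k}e)$ stay in a fixed compact set near which $\Xi$ is a local biholomorphism. The result follows from \eqref{2.2} and Cauchy's estimates.
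\end{proof}

\subsection{The complex separatrices of the origin}

Set $\Sigma^\pm:=\{\s:|\arg(\pm\s-r_1)|\leq\frac{3\pi}{4}\}$.

\begin{lemma}\label{le2.2}
For sufficiently large $r_1$, there are holomorphic curves $\gamma^\pm:\Sigma^\pm\to\mc U_\infty$ such that
$$
P\gamma^\pm(\s)=\gamma^\pm(\s+1),\qquad \gamma^\pm(\s)=\bigl(\s+O(|\s|^{-1}),\,O(|\s|^{-2k-2})\bigr).
$$
The point $\gamma^+(\s)$ is the only one whose forward orbit $(\tau_j,e_j)$ stays in $\mc U_\infty$ and satisfies $\tau_j-\s-j\to0$. The backward orbit characterizes $\gamma^-(\s)$ in the same way.
\end{lemma}

\begin{proof}
If $R_1,R_2$ are the remainders in \eqref{2.4}, such forward orbits are the solutions of
$$
\tau_j=\s+j-\sum_{i\geq j}R_1(\tau_i,e_i),\qquad e_j=-\sum_{i\geq j}R_2(\tau_i,e_i).
$$
On $\Sigma^+$ we have $\sum_{j\geq0}|\s+j|^{-\alpha}=O(|\s|^{1-\alpha})$ for $\alpha>1$. Hence, the right hand side is a contraction, with constant $O(1/r_1)$, on a small ball for the norm $\sup_j(|\tau_j-\s-j|+|\s+j|^{2k}|e_j|)$. This gives existence, holomorphy and the estimates. Any orbit as in the statement lies in that ball from some index on, which gives uniqueness. For $\gamma^-$ we use $P^{-1}$.
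\end{proof}

Let $f^\pm(t;\s)$ be the solution of \eqref{2.3} whose state at the integer times $j$ with $j+\s\in\Sigma^\pm$ is $\Xi\gamma^\pm(j+\s)$. By Lemma \ref{le2.2} and the comment after \eqref{2.2},
\begin{equation}\label{2.5}
f^\pm=t+\s+O(|t+\s|^{-1}),\qquad \partial_tf^\pm=1+O(|t+\s|^{-1})\qquad\hbox{if } t+\s\in\Sigma^\pm.
\end{equation}
Moreover, $f^\pm(t+1;\s)=f^\pm(t;\s+1)$. Since \eqref{2.3} is real, uniqueness also gives $f^\pm(t;\bar\s)=\overline{f^\pm(t;\s)}$.

\subsection{A difference equation}

\begin{lemma}\label{le2.3}
Let $\mc Q=\{|\Re s|<\Lambda,\ \eta_1<\Im s<\eta_2\}$, with $\Lambda\geq2$. There is a linear operator that assigns to every bounded holomorphic $\phi$ on $\mc Q$ a holomorphic $\psi$ on $\mc Q\cup(\mc Q+1)$ with $\psi(s+1)-\psi(s)=\phi(s)$ and
$$
\sup|\psi|\leq C\Bigl(\Lambda\sup|\phi|+\int_{\eta_1}^{\eta_2}\sup_{\Im s=\eta}|\phi|\,d\eta\Bigr),
$$
where $C$ is an absolute constant. It preserves holomorphic dependence on parameters and, if $\eta_1=-\eta_2$, real functions.
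\end{lemma}

\begin{proof}
Let $\beta$ be a smooth real function of $\Re s$, equal to $0$ for $\Re s\leq-\frac12$ and to $1$ for $\Re s\geq\frac12$. The finite sum
$$
\psi_0(s):=\sum_{j\geq1}(\beta\phi)(s-j)-\sum_{j\geq0}\bigl((1-\beta)\phi\bigr)(s+j)
$$
solves the equation, and $\bar\partial\psi_0=\sum_{j\in\mathbb Z}(\phi\,\bar\partial\beta)(s+j)$. The $1$-periodic function $\psi_1:=\cot(\pi\,\cdot)*(\phi\,\bar\partial\beta)$ has the same $\bar\partial$-derivative. So, $\psi:=\psi_0-\psi_1$ is holomorphic. The estimate holds because $\cot\pi s$ is integrable near its poles and bounded away from them.
\end{proof}

\section{A pivotal rigidity result}

This section shows that the curves $\gamma^\pm$ coincide only in the autonomous case.

\begin{proposition}\label{pr3.1}
Suppose that $\gamma^-(\s)$ lies on the curve $\gamma^+$ whenever $|\Re\s|<2$ and $\Im\s$ is sufficiently large. Then, $a=1$ almost everywhere.
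\end{proposition}

We keep this assumption throughout the section. For $\s\in\HH$, let $u(t;\s)$ be the maximal solution of \eqref{1.1} that corresponds to $f^-(t;\s)$ near $t=-\infty$. As long as it does not vanish, we set
$$
f:=(c_*/u)^n,\qquad \theta:=2n\arg u=\pi-2\arg f,\qquad J:=\Im(\bar uu'),
$$
with $\theta$ continuous and $\theta(-\infty)=-\pi$. Then,
\begin{equation}\label{3.1}
J=\frac{|u|^2\theta'}{2n},\qquad J'=-a|u|^{p+1}\sin\theta,\qquad |u|''\geq-a|u|^p\cos\theta.
\end{equation}
We call $\s\in\HH$ \emph{admissible} if $u(\cdot\,;\s)$ is defined and nonzero on $\R$, the angle $\theta$ is nondecreasing with values in $(-\pi,\pi)$, and $f=f^+(\cdot\,;\chi)$ near $t=+\infty$ for some $\chi=\chi(\s)$.

For admissible $\s$ we have $\Im f>0$. Hence, $\Im\chi\geq0$ by \eqref{2.5}, and in fact $\Im\chi>0$, since a real $\chi$ would make $f$ real. Moreover, $J(\pm\inf\!\!\inf)$ is not needed beyond the fact that $J\to0$ as $t\to\pm\infty$. Integrating \eqref{3.1}, we get
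\begin{equation}\label{3.2}
J(t)=-\int_{-\infty}^ta|u|^{p+1}\sin\theta=\int_t^{+\infty}a|u|^{p+1}\sin\theta .
\end{equation}
Using the first integral if $\theta(t)\leq0$ and the second one otherwise, we see that $J>0$ on $\R$. This is the only use of the weight's sign apart from Step 2 below.

\begin{lemma}\label{le3.1}
Every $\s\in\HH$ is admissible, and $\chi:\HH\to\HH$ is holomorphic. Moreover, $\chi(\s)-\s$ is $1$-periodic and tends to $0$ as $\Im\s\to+\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: points with large imaginary part.} By the assumption and the invariance of $\gamma^\pm$, for large $\Im\s$ we have $f^-(\cdot\,;\s)=f^+(\cdot\,;\chi(\s))$, with $\chi(\s+1)=\chi(\s)+1$ and $\chi(\s)-\s=O(1/\Im\s)$. Then, the estimates \eqref{2.5} hold for $f$ on the whole real line. They give $\Im f>0$ and $\Im(f'/f)<0$. So, $\s$ is admissible.

It remains to show that, if a sequence of distinct admissible points $\s_j$ converges to $\s_*\in\HH$, then a whole neighborhood of $\s_*$ is admissible, with $\chi$ holomorphic. Let $u:=u(\cdot\,;\s_*)$ be defined on $(-\infty,t_*)$, and use the subscript $j$ for the functions associated with $\s_j$.

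\emph{Step 2: the limit solution is global.} As $\Im\s_*>0$, there are $c>0$ and a very negative time $t_0$ such that $\theta_j(t_0)\geq-\pi+c$ for large $j$. After $t_0$, the function $\arg u_j$ increases by at most $(2\pi-c)/(2n)<\pi$. A zero of $u$ would be simple, and would force an increase of $\pi-o(1)$. Thus, $u$ does not vanish, and $\theta$ increases to some $\theta_*\in(-\pi,\pi]$ as $t\uparrow t_*$.

Suppose $\theta_*<\pi$, and set $w:=\Re(e^{-i\varphi}u)$, with $\varphi:=\frac{\theta_*}{2n}+\frac{\theta_*}{2}$. The arguments of $e^{-i\varphi}u$ and $e^{-i\varphi}u^p$ tend to $-\theta_*/2$ and $\theta_*/2$. Hence, near $t_*$ and for some $c'>0$,
$$
w\geq c'|u|,\qquad w''\leq-c'a|u|^p .
$$
If $t_*<\infty$, the concave function $w$ is bounded above. So, $u$ is bounded and can be continued, a contradiction. If $t_*=\infty$, then $w$ is concave and positive, hence nondecreasing. This gives $w''\leq-c''a$ with $c''>0$, which is again impossible. Therefore, $\theta_*=\pi$.

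Choose $t_1<t_*$ with $\theta_j(t_1)>\frac{7\pi}{8}$ for large $j$. By \eqref{3.1}, $|u_j|''\geq\frac12a|u_j|^p$ on $[t_1,\infty)$. As $u_j(+\infty)=0$, the function $|u_j|$ is convex and nonincreasing there. In particular, $u$ is bounded on $[t_1,t_*)$, and so $t_*=\infty$. Integrating twice, we also get
$$
|u_j(t_1)|\geq c|u_j(t)|^p(t-t_1)^2\quad\hbox{for } t\geq t_1+4,
$$
with $c>0$ independent of $j$. Hence, $u_j(t)\to0$ as $t\to+\infty$, uniformly in $j$.

\emph{Step 3: the nearby solutions end on $\gamma^+$.} Given a large $R$, there is $t_2$ such that $|f_j|\geq R$ and $0<\arg f_j<\frac{\pi}{16}$ on $[t_2,\infty)$. These values are far inside $\Sigma^+$. By \eqref{2.5}, $t+\chi(\s_j)$ cannot lie on $\partial\Sigma^+$ for any $t\geq t_2$. Thus, $t_2+\chi(\s_j)\in\Sigma^+$, and it equals $f_j(t_2)+O(1)$. Along a subsequence, it converges to an interior point of $\Sigma^+$.

The holomorphic curve $\s\mapsto(f,f')(t_2;\s)$ therefore meets the smooth curve $\chi\mapsto(f^+,\partial_tf^+)(t_2;\chi)$ at parameters accumulating at $\s_*$. So, it is locally contained in it. In other words, for all $\s$ near $\s_*$ we have $f=f^+(\cdot\,;\chi(\s))$ on $[t_2,\infty)$, with $\chi$ holomorphic. If $\theta$ took the value $\pi$ for $\s=\s_*$, then $\theta'=0$ at that time, and $f$ would be real. This contradicts $\Im\s_*>0$. Consequently, $\s_*$ is admissible.

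\emph{Step 4: the nearby points are admissible.} Since $\s_*,\chi(\s_*)\in\HH$, by \eqref{2.5} there is $t_3$ such that, for all $\s$ near $\s_*$, we have $\theta\in(-\pi,0)$ on $(-\infty,-t_3]$ and $\theta\in(0,\pi)$ on $[t_3,\infty)$. By \eqref{3.2}, $J>0$ on these half-lines. On $[-t_3,t_3]$, the inequality $J>0$ persists from $\s_*$ by continuity. This ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr3.1}]
We use Julia's inequality: a holomorphic map $g:\HH\to\HH$ with $g(i\eta)/(i\eta)\to1$ as $\eta\to+\infty$ satisfies $\Im g(\s)\geq\Im\s$.

First take $g=\chi$. Then, $\chi(\s)-\s$ is a holomorphic function of $e^{2\pi i\s}$ in the unit disc, which vanishes at the origin and has nonnegative imaginary part. So, it vanishes identically. Hence, $f^-=f^+$ for $t+\s$ in the upper component of $\Sigma^-\cap\Sigma^+$ and, by conjugation, also in the lower one. Consequently, $f$ is single valued near $\s=\infty$. By \eqref{2.5}, it has a convergent expansion
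$$
f=\tau+\frac{A(t)}{\tau}+\frac{B(t)}{\tau^2}+\frac{E(t)}{\tau^3}+\cdots,\qquad\tau=t+\s,
$$
whose coefficients are real, $1$-periodic and of class $W^{2,1}_{\rm loc}$. The terms of orders $\tau^0$ and $\tau^{-2}$ in \eqref{2.3} give
$$
A''=k(1-a),\qquad E''-4B'+2A+AA''=k\,(A'^2+2B'-2A).
$$
Integrating the second identity over a period yields
\begin{equation}\label{3.3}
2\int_0^1A=\int_0^1A'^2 .
\end{equation}
Now apply Julia's inequality to $g=f(t;\cdot)$. At $\tau=i\eta$ we have $\Im f=\eta-A(t)/\eta+O(\eta^{-2})$. Thus, $A(t)\leq0$ for all $t$. By \eqref{3.3}, $A'\equiv0$. Therefore, $a=1$.
\end{proof}

\section{The return map}

From now on, $a$ is not constant. We follow the solutions with energy near $e_m$ from one zero to the next one, for $m\to\infty$, and pass to subsequences whenever it is convenient.

\subsection{A flow box}

Set $\omega:=\frac12+iY$. Let $\Xi_0(s,e)$ be the state at time $s$ of the averaged solution with energy $e$ that crosses $u=0$ upwards at time $0$. This is a real canonical chart, and
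\begin{equation}\label{4.1}
\Xi_0(s,e)=\Xi(s-\bar\omega\mc T(e),e),\qquad-\Xi_0(s,e)=\Xi(s+\omega\mc T(e),e).
\end{equation}

\begin{lemma}\label{le4.1}
There are $Y'>Y$ and $\delta_1>0$ such that, for large $m$, there is a real canonical holomorphic map $\Psi=\Xi_0\circ(\mathrm{id}+\psi)$ on
$$
\mc B:=\{|\Re s|<m/8,\ |\Im s|<Y'm,\ |h-e_m|<\delta_1e_m\},
$$
with $\psi=(O(m^{-1}),O(m^{-2}e_m))$ and $P\Psi(s,h)=\Psi(s+1,h)$.
\end{lemma}

\begin{proof}
Measure $s$ in units of $m$ and $e$ in units of $e_m$. For $Y'$ close to $Y$ and small $\delta_1$, the rescaled chart $\Xi_0$ is regular on a box larger than $\mc B$. There, by \eqref{2.2}, $P$ is the translation $s\mapsto s+1$ plus a remainder $R$ which is $O(m^{-3})$ together with its derivatives. We must solve
$$
\psi(s+1,h)-\psi(s,h)=R\circ(\mathrm{id}+\psi)(s,h).
$$
The operator of Lemma \ref{le2.3} has norm $O(m)$. So, the contraction principle gives a real solution of size $O(m^{-2})$ in these units. On a slightly smaller box, the Jacobian of $\mathrm{id}+\psi$ is $1+O(m^{-2})$. It is $1$-periodic in $s$, because $P$ preserves area. Replacing $h$ by $e_m$ plus the integral of this Jacobian from $e_m$ to $h$ makes $\Psi$ canonical, and preserves the other properties.
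\end{proof}

\subsection{The distance between the invariant curves}

Let $|h-e_m|\leq\delta_2e_m$, with $\delta_2$ much smaller than $\delta$ and $\delta_1$. For $\Re\s$ near $-m/2$ and $m/2$, respectively, define $\gamma_h^-$ and $\gamma_h^+$ by
\begin{equation}\label{4.2}
\Xi\gamma_h^-(\s)=\Psi(\s+\bar\omega\mc T(h),h),\qquad\Xi\gamma_h^+(\s)=-\Psi(\s-\omega\mc T(h),h).
\end{equation}
Fix a large $r_2$. The rule $P\gamma_h^\pm(\s)=\gamma_h^\pm(\s+1)$ extends these curves to
$$
\mc D^\pm:=\{r_2<\Im\s<\tfrac54Ym,\ \ -\tfrac12\Im\s<\pm\Re\s<\tfrac9{16}m\},
$$
where
\begin{equation}\label{4.3}
\gamma_h^\pm(\s)=\bigl(\s+O(|\s|^{-1}),\ h+O(|\s|^{-2k-2})\bigr).
\end{equation}
Indeed, \eqref{4.3} holds at the start by \eqref{4.1} and Lemma \ref{le4.1}. It propagates by summing the remainders in \eqref{2.4}, and it keeps the iterates inside $\mc U_m$. By the uniqueness in Lemma \ref{le2.2}, $\gamma_h^\pm\to\gamma^\pm$ locally uniformly as $m\to\infty$.

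Slightly shrinking $\mc D^+$, we write $\gamma_h^+$ as a graph $e=E_h(\tau)$, with $E_h'=O(|\tau|^{-2k-2})$. Let $d(\tau,e):=e-E_h(\tau)$ be the deviation from this graph. The function $d\circ P$ vanishes on the graph and, by Lemma \ref{le2.1}, its derivative in $e$ is $1+O(|\tau|^{-3})$. Hence,
\begin{equation}\label{4.4}
d\circ P=\mu\,d,\qquad\mu=1+O(|\tau|^{-3}),
\end{equation}
with $\mu$ holomorphic in $(\tau,e,h)$.

Apply Lemma \ref{le2.3} to $\log\mu(\gamma_h^-(\s))$ on the rectangle $|\Re\s|<3$, $2r_2<\Im\s<\frac65Ym$. We obtain a function $\psi=O(r_2^{-2})$, holomorphic in $(\s,h)$, such that
\begin{equation}\label{4.5}
\Delta_h(\s):=e^{-\psi}\,d(\gamma_h^-(\s))
\end{equation}
is $1$-periodic in $\s$. By \eqref{4.3}, $\Delta_h(\s)=O((\Im\s)^{-2k-2})$. We estimate the Fourier coefficients of positive index at the bottom of the strip, and the remaining ones at its top. This gives, for $2r_2<\Im\s\leq\frac{11}{10}Ym$,
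\begin{equation}\label{4.6}
\Delta_h(\s)=\sum_{j\geq1}\Delta_j(h)e^{2\pi ij\s}+O(m^{-2k-2}),\qquad|\Delta_j(h)|\leq Ce^{4\pi r_2j}.
\end{equation}
If every $\Delta_j(e_m)$ tended to zero, $\gamma^-$ would lie on $\gamma^+$, against Proposition \ref{pr3.1}. So, along a subsequence, $|\Delta_{j_0}(e_m)|$ is bounded away from zero for some fixed $j_0$.

\begin{lemma}\label{le4.2}
Along a subsequence, there are even integers $M\in[m,m+\sqrt m]$, numbers $\ell\to\infty$ with $\ell=O(\log m)$, and a polynomial $Q_0\not\equiv0$ with $Q_0(0)=0$, such that, for every $R>0$,
$$
m^{2k+1}\Delta_h(\s+i\ell)-Q_0(e^{2\pi i\s})\to0,
$$
uniformly for $|\mc T(h)-M|\leq R$ and $-R\leq\Im\s\leq\frac{11}{10}Ym-\ell$.
\end{lemma}

\begin{proof}
As functions of $\mc T=\mc T(h)$, the coefficients $\Delta_1,\dots,\Delta_{j_0}$ are bounded and holomorphic in a disc centered at $m$ with radius comparable to $m$. Let $q_j$ be their Taylor polynomials of a fixed degree greater than $4k+4$. Then, $\Delta_j=q_j+O(m^{-2k-2})$ for $|\mc T-m|\leq2\sqrt m$. Choose $M$ at a distance at least $c\sqrt m$ from the zeroes of all those $q_j$ that do not vanish identically. For $|\mc T-M|\leq R$, we get
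$$
\Delta_j=q_j(M)(1+o(1))+O(m^{-2k-2}),\qquad 1\leq j\leq j_0 .
$$
The numbers $q_j(M)$ are bounded, and $q_{j_0}(M)$ is bounded away from zero. Define $\ell$ by
$$
\max_{1\leq j\leq j_0}m^{2k+1}|q_j(M)|e^{-2\pi j\ell}=1.
$$
Then, $\ell$ is comparable to $\log m$, and $m^{2k+1}e^{-2\pi j_0\ell}$ is bounded. So, the terms with $j>j_0$ in \eqref{4.6} contribute $O(e^{-2\pi\ell})$. The first $j_0$ terms converge along a subsequence to a nonzero polynomial.
\end{proof}

\subsection{The limit of the return map}

We consider the map
$$
F:=\Psi^{-1}\circ(-P^M)\circ\Psi,\quad\hbox{in the variables } s\ \hbox{ and }\ y:=\frac{M^{2k+1}}{2ke_*}(h-e_M).
$$
For bounded $y$ we have $\mc T(h)=M-y+o(1)$. The map $F$ commutes with $s\mapsto s+1$, and we extend it accordingly. We also set $L:=YM-\ell$, so that $L\to\infty$.

\begin{proposition}\label{pr4.1}
Along a subsequence, $F$ has the following properties:
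\begin{enumerate}
\item[{\rm (i)}] For every $R>0$ and large $m$, $F$ is real and holomorphic on $|\Im s|\leq L+R$, $|y|\leq R$, and $F-\mathrm{id}$ is bounded there, uniformly in $m$.
\item[{\rm (ii)}] In the variables $\xi:=s+iL$ and $y$, $F$ converges locally uniformly on $\C^2$ to
$$
F_\infty:\qquad\hat y=y+Q\bigl(e^{2\pi i(\xi+\bar\omega y)}\bigr),\qquad\hat\xi=\xi+\bar\omega y+\omega\hat y,
$$
where $Q\not\equiv0$ is a polynomial with $Q(0)=0$.
\item[{\rm (iii)}] $F$ is exact symplectic: $F^*(y\,ds)-y\,ds$ has a primitive that is $1$-periodic in $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $P$ and $\Psi$ are real, we can assume that $-L-R\leq\Im s\leq1$ and $|\Re s|\leq2$. By \eqref{4.2}, $\Psi(s,h)=\Xi\gamma_h^-(\s)$, where
$$
\s=s-\bar\omega\mc T(h)=\xi+\bar\omega y+i\ell-\tfrac M2+o(1).
$$
The orbit follows $\gamma_h^-$ until it reaches a point $\gamma_h^-(\s+j)$ with $0\leq\Re(\s+j)<1$. By \eqref{4.5} and Lemma \ref{le4.2}, its deviation from $\gamma^+_h$ is then $e^\psi\Delta_h(\s)=O(m^{-2k-1})$. By \eqref{4.4}, the remaining iterations multiply the deviation by a total factor $1+O(\ell^{-2})$. Inductively, this keeps the orbit in $\mc U_m$. By \eqref{2.4}, after $M$ iterations in all, the coordinate $\tau$ equals $\s+M+O(1/\ell)$.

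The orbit is now at a point $-\Psi(\hat s,\hat h)$. There, by Lemma \ref{le4.1} and Cauchy's estimates, the deviation is $(\hat h-h)(1+O(m^{-2}))$. Therefore,
$$
\hat y-y=K\,m^{2k+1}\Delta_h(\s),\qquad\hat s+\omega\mc T(\hat h)=s-\bar\omega\mc T(h)+M+o(1).
$$
Here $K$ is holomorphic, and $|K|$ lies between two positive constants that do not depend on $R$ once $m$ is large. By the theorems of Montel and Liouville, $K$ converges to a nonzero constant in the variables $(\xi,y)$, along a subsequence. Since $\omega+\bar\omega=1$, the second identity reads $\hat s=s+\bar\omega y+\omega\hat y+o(1)$. Thus, (i) and (ii) follow from Lemma \ref{le4.2}.

To prove (iii), write $P^*(v\,du)-v\,du=d\mc S$ near the origin, with $\mc S$ even. For a real arc $\Gamma$ from a point $\Gamma(0)$ to $P\Gamma(0)$, define its action by
\begin{equation}\label{4.7}
\mc A(\Gamma):=\int_\Gamma v\,du-\mc S(\Gamma(0)).
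\end{equation}
Then, $\mc A(P\Gamma)=\mc A(-\Gamma)=\mc A(\Gamma)$. As $\Psi$ is canonical, for arcs in the flow box $\mc A(\Gamma)$ equals $\int_\Gamma h\,ds$ plus a fixed constant. Hence, $F$ preserves the integral of $y\,ds$ along closed curves of the cylinder.
\end{proof}

Note that $F_\infty$ is a composition of shears. So, it is a holomorphic automorphism of $\C^2$.

\section{Splitting of the resonant separatrices}

Let $\nu\geq1$ be the order of the zero of $Q$ at the origin. We will study the resonance of $F$ with rotation number $1/\nu$. With this choice a single harmonic dominates, even when $Q'(0)=0$.

\subsection{Reduction to a pendulum}

\begin{lemma}\label{le5.1}
Along a subsequence, there are numbers $\e\to0^+$, a constant $c>0$, and real coordinates $(x,y)$ near the resonance, canonical up to a constant factor, with the following properties. Set
$$
G:=F^\nu-(2\pi\nu,0),\qquad\varrho(x):=\e\cosh(\tfrac12\Im x).
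$$
Then, $F$ commutes with $x\mapsto x+2\pi\nu$ and shifts $x$ by $2\pi+O(|y|+\varrho^2)$. For $\varrho\leq c$ and $|y|\leq c$, the map $G$ has the form
\begin{equation}\label{5.1}
\hat x=x+y+O(|y|^2+\varrho^2),\qquad\hat y=y+\e^2\sin x+O\bigl(\varrho^2(|y|+\varrho^{1/\nu})\bigr).
\end{equation}
Moreover, in the variables $X:=x+2i\log(1/\e)$ and $y$, the map $G$ converges to the restriction of a holomorphic automorphism $G_\infty$ of $\C^2$.
\end{lemma}

\begin{proof}
Fix a large $R$. By Proposition \ref{pr4.1} and the maximum principle, $F$ is close to $(s+y,y)$ on $|\Im s|\leq L-R$, $|y-1/\nu|\leq1$. As it is exact, it has a periodic generating function $W(s,\hat y)$, with $\hat s=s+W_{\hat y}$ and $y=\hat y+W_s$. We expand it as
\begin{equation}\label{5.2}
W(s,y)=W_0(y)+\sum_{j\neq0}\zeta^{|j|}w_j(y)e^{2\pi ijs},\qquad\zeta=e^{-2\pi L},
\end{equation}
where $|w_j|\leq Ce^{2\pi R|j|}$. By Proposition \ref{pr4.1}(ii), $W_0'(y)\to y$, and $w_j\to0$ for $0<|j|<\nu$, while $w_\nu$ converges to a nonzero multiple of $e^{2\pi i\nu\bar\omega y}$.

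Keeping the $w_j$ fixed, we regard $\zeta$ in \eqref{5.2} as a complex parameter. Then, $W$ is bounded and holomorphic where $Z:=|\zeta|e^{2\pi|\Im s|}$ is small. For any such function, the coefficient of $\zeta^j$ is a trigonometric polynomial of degree at most $j$.

We now perform $\nu$ steps of the usual averaging in powers of $\zeta$. Step $j$ conjugates by a canonical map generated by $\zeta^j$ times a trigonometric polynomial, and removes from the coefficient of $\zeta^j$ its harmonics $l$ with $0<|l|<\nu$. The divisors $e^{2\pi ilW_0'(y)}-1$ are bounded away from zero for $y$ near $1/\nu$. By induction on $j$, the removed terms tend to zero with $1/m$. So, the total change of variables tends uniformly to the identity. We absorb the mean values into $W_0$ and estimate the remainder by Schwarz's lemma in $\zeta$. The new generating function is
$$
W_0(y)+\zeta^\nu\bigl(w_\nu(y)e^{2\pi i\nu s}+w_{-\nu}(y)e^{-2\pi i\nu s}\bigr)+O(Z^{\nu+1}),
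$$
where $W_0'$ and $w_{\pm\nu}$ have the same limits as before.

Return to $\zeta=e^{-2\pi L}$, and let $y_m$ be the real solution of $W_0'(y_m)=1/\nu$. Then,
$$
\hat y-y=\alpha\,\zeta^\nu\sin(2\pi\nu s+\varphi)+O(Z^\nu|y-y_m|+Z^{\nu+1}),
$$
where $\alpha$ has a positive limit and we can assume that $\varphi$ converges. Take $x:=2\pi\nu s+\varphi$, take $2\pi\nu^2W_0''(y_m)(y-y_m)$ as the new $y$, and set $\e^2:=2\pi\nu^3W_0''(y_m)\alpha\zeta^\nu$. Then, $\varrho^2$ is comparable to $Z^\nu$, and composing $\nu$ times gives \eqref{5.1}. Finally, $2\log(1/\e)-2\pi\nu L$ converges. Thus, $G_\infty$ is affinely conjugate to $F_\infty^\nu-(1,0)$.
\end{proof}

\subsection{The invariant manifolds as complex graphs}

Write $x=x_1+ix_2$, and set
$$
\phi_0(x):=2\e\sin\tfrac x2,\qquad V(x):=\varrho(x)e^{x_1^2},\qquad\kappa:=\tfrac1{2\nu},\qquad\Omega:=\{|x_1|<\tfrac{3\pi}2,\ V<c_0\}.
$$
The set $\Omega$ is bounded and convex, and $V$ is comparable to $\varrho$ on it.

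\begin{lemma}\label{le5.2}
For a small $c_0>0$ and all large $m$, the map $G$ has hyperbolic real fixed points $O_0$ and $O_1=F(O_0)$, with abscissas $o(1)$ and $2\pi+o(1)$. There are real holomorphic functions $\phi^u$ on $\Omega$ and $\phi^s$ on $2\pi-\Omega$, both of the form $\phi_0+O(\varrho^{1+\kappa})$, whose graphs are pieces of $W^u(O_0)$ and $W^s(O_1)$, respectively.
\end{lemma}

\begin{proof}
The derivative of $\log V$ along the vector field $\phi_0$ is $\varrho\,\mc V$, where
$$
\mc V:=\cos\tfrac{x_1}2\,\tanh^2\tfrac{x_2}2+4x_1\sin\tfrac{x_1}2 .
$$
For $|x_1|\leq\frac{3\pi}{2}$, we have $\mc V\geq0$ and $\mc V+\cos\frac{x_1}2\geq\frac12$. Moreover, $\mc V$ is bounded away from zero if $|x|\geq2$, and the field points outwards near $|x_1|=\frac{3\pi}2$. Hence, there is $c_1>0$ such that, for every $\hat x\in\Omega$, the closed disc of center $\hat x-\phi_0(\hat x)$ and radius $2c_1\varrho(\hat x)$ lies in $\Omega$.

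Let $\mc K$ be the set of real holomorphic functions $\phi$ on $\Omega$ with $|\phi-\phi_0|\leq V^{1+\kappa}$. It is convex and compact for locally uniform convergence. For $\phi\in\mc K$, by \eqref{5.1}, the abscissa of $G(x,\phi(x))$ is $x+\phi_0(x)+O(\varrho^{1+\kappa})$. By Rouch\'e's theorem, it equals a given $\hat x\in\Omega$ for exactly one $x$ in the concentric disc of radius $c_1\varrho(\hat x)$. This $x$ depends holomorphically on $\hat x$. Let $\hat\phi(\hat x)$ be the ordinate of $G(x,\phi(x))$. Since $\phi_0\phi_0'=\e^2\sin x$, \eqref{5.1} gives
$$
(\hat\phi-\phi_0)(\hat x)=\bigl(1-\e\cos\tfrac x2\bigr)(\phi-\phi_0)(x)+O(\varrho^{2+2\kappa}).
$$
On the other hand,
$$
\bigl|1-\e\cos\tfrac x2\bigr|=1-\varrho\cos\tfrac{x_1}2+O(\varrho^2),\qquad
V(\hat x)=V(x)\bigl(1+\varrho\mc V+O(\varrho^{1+\kappa})\bigr).
$$
As $\mc V\geq 0$ and $\mc V+\cos\frac{x_1}{2}\geq\frac12$, it follows that $\hat\phi\in\mc K$ if $c_0$ is small. The map $\phi\mapsto\hat\phi$ is continuous. So, by the Schauder--Tychonoff theorem, it has a fixed point $\phi^u$.

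On the graph of $\phi^u$, the map $G^{-1}$ induces a real holomorphic map of $\Omega$ into a compact subset of $\Omega$. By Schwarz's lemma, its iterates converge to a real attracting fixed point. As $G$ preserves area, this gives a saddle $O_0$ whose unstable manifold contains the graph. By \eqref{5.1}, $O_0=(o(1),o(\e))$.

After the reflection $x\mapsto2\pi-x$, the map $G^{-1}$ also has the form \eqref{5.1}. This gives $O_1$ and $\phi^s$. Finally, in the variables $(x,y/\e)$, the map $(G-\mathrm{id})/\e$ converges to the pendulum field on compact complex sets. So, $G$ has a unique fixed point near $(2\pi,0)$ in these variables. As $F$ commutes with $G$, we conclude that $F(O_0)=O_1$.
\end{proof}

\subsection{The manifolds cross}

\begin{proposition}\label{pr5.1}
For all large $m$ in the subsequence, $\phi^u-\phi^s$ changes sign in $(\frac\pi2,\frac{3\pi}2)$.
\end{proposition}

\begin{proof}
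Define the action of arcs as in \eqref{4.7}, using $G$, the form $y\,dx$, and a primitive $\mc S_G$ of $G^*(y\,dx)-y\,dx$. By invariance, a fundamental arc of $W^u(O_0)$ has action $-\mc S_G(O_0)$, and one of $W^s(O_1)$ has action $-\mc S_G(O_1)$. These numbers agree, because $F$ is exact and $O_0$, $O_1$ belong to the same periodic orbit of $F$ on the cylinder. By Stokes' theorem, the signed area between the two graphs over a fundamental domain is zero. So, it suffices to exclude that $\phi^u\equiv\phi^s$.

Suppose that this happens for infinitely many $m$. Then, $\phi^u$ and $\phi^s$ agree on the convex set $\Omega\cap(2\pi-\Omega)$ and define a single function. In the variable $X$, Montel's theorem provides a holomorphic limit
$$
\phi(X)=-ie^{iX/2}\bigl(1+O(e^{-\kappa\Im X/2})\bigr)\quad\hbox{on}\quad\Pi:=\{-\tfrac{3\pi}2<\Re X<\tfrac{7\pi}2,\ \Im X>C\}.
$$
Over a slightly smaller half-strip, $G_\infty$ maps the graph of $\phi$ into itself. In the coordinate $z:=-2e^{-iX/2}$, the set $\Pi$ becomes the part near infinity of the sector $-\frac{3\pi}4<\arg z<\frac{7\pi}4$ on the Riemann surface of the logarithm. By \eqref{5.1}, the induced map is
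$$
g(z)=z+1+O(|z|^{-\kappa}).
$$
The opening of this sector exceeds $2\pi$, and this will lead to a contradiction.

Consider the space of germs of nonsingular holomorphic curves in $\C^2$. It is Hausdorff, by the identity theorem. Let $\mc R$ be its connected component containing the germs of the graph of $\phi$. Then, $\mc R$ is a Riemann surface into which $\Pi$ injects, and $G_\infty$ acts on $\mc R$ as an automorphism. The surface $\mc R$ is not compact, because $y$ is a nonconstant holomorphic function on it. So, its universal cover is a disc or a plane. Lifting, we get an injective holomorphic map $\Phi$ from $\Pi$ to this cover, and an automorphism $\tilde G$ of the cover, with $\Phi\circ g=\tilde G\circ\Phi$.

Suppose the cover is a disc, and let $z_j$ be the forward orbit of a large positive number. The hyperbolic distance from $\Phi(z_j)$ to $\Phi(z_{j+1})$ is positive and independent of $j$. But it is at most the hyperbolic distance from $z_j$ to $z_{j+1}$ in $\Pi$, which tends to zero. This is impossible.

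Thus, the cover is a plane, and $\tilde G(\zeta)=A\zeta+B$. Let $z\to\infty$ in a smaller sector. As $\Phi$ is univalent on discs centered at $z$ with radius comparable to $|z|$, Koebe's distortion theorem gives $\Phi'(z+O(1))/\Phi'(z)\to1$. Also, $g'(z)\to1$. Differentiating the conjugacy, we get $A=1$. Hence,
$$
0\neq B=\Phi(g(z))-\Phi(z)=\Phi'(z)(1+o(1)).
$$
Therefore, $\Phi(z)=Bz(1+o(1))$. By Rouch\'e's theorem, for large $r$ the value $-iBr$ is attained both near $\arg z=-\frac\pi2$ and near $\arg z=\frac{3\pi}2$. This contradicts the injectivity of $\Phi$, and ends the proof.
\end{proof}

\section{Linking the dynamics: proof of the main results}

We will use two published results on smooth diffeomorphisms of surfaces.
\begin{itemize}
\item \emph{Burns and Weiss} \cite{BW}. Suppose that finitely many hyperbolic periodic points form a cycle in which the unstable manifold of each point crosses topologically the stable manifold of the next one. Then, near the orbits of the cycle, there is a compact set on which an iterate has the full two-shift as a factor.
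\item \emph{Katok} \cite{Kat}, see also the Supplement of \cite{KH}. Every neighborhood of a compact invariant set with positive topological entropy contains a horseshoe, together with its orbit.
\end{itemize}
They apply to $P$ after extending it smoothly outside a small disc.

\begin{proof}[Proof of Theorem \ref{th1.1}]
Suppose $a$ is not constant. Let $p_0\in\R^2$ be the point that corresponds to $O_0$ under $\Psi$, and set $p_{j+1}:=-P^Mp_j$. In the flow box, $P$ acts as $s\mapsto s+1$. So, $G$ represents the map $(-1)^\nu P^{M\nu-1}$. Since $P$ is odd, the sequence $p_j$ is periodic and consists of hyperbolic periodic points of $P$.

By Proposition \ref{pr5.1}, the analytic function $\phi^u-\phi^s$ has a zero of odd order. Hence, $W^u(p_0)$ crosses $W^s(p_1)$ topologically. Applying $-P^M$, the same holds for every pair $p_j$, $p_{j+1}$. All the orbits in this cycle stay within $O(m^{-1/n})$ of the origin. Letting $m\to\infty$, the two results above give horseshoes in every neighborhood of the origin.

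This shows that (b) implies (a). An analytic first integral is constant on the invariant manifolds of a periodic point of a horseshoe. These manifolds accumulate on themselves, so the integral is constant. Thus, (c) also implies (a). Conversely, if $a$ is constant, the energy is a first integral, and $P$ is conjugate to a rotation on each of its levels. This gives (b) and (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1.1}]
Take a horseshoe close to the origin on which $P^{N_0}$ is conjugate to the two-shift. For every multiple $N$ of $N_0$, it provides $2^{N/N_0}$ hyperbolic $NT$-periodic solutions with $\|u\|_\infty<\e$. By Sturm's comparison with $-w''=\e^{2n}a(t)w$, each of them has $O(N)$ zeroes in $[0,NT)$. The pigeonhole principle proves (i). Part (ii) holds because horseshoes persist under small $C^1$ perturbations.
\end{proof}

\begin{remark}\label{re6.1}\rm
For every $\lambda>0$ there are nonconstant periodic weights without chaos. Indeed, $r(t):=(2+\cos2\sqrt\lambda\,t)^{1/2}$ solves $r''+\lambda r=3\lambda r^{-3}$. If $a=r^{-2n-4}$, the classical Ermakov substitution $u=rw$, $ds=r^{-2}dt$, transforms $-u''=\lambda u+a(t)u^{2n+1}$ into the autonomous equation $-w_{ss}=3\lambda w+w^{2n+1}$. Thus, Theorem \ref{th1.1} does not extend as stated to any $\lambda>0$. We do not know whether the weights that reduce in this way to an autonomous equation are the only exceptions.
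\end{remark}

\end{document}
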